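# A one-event proof of the convergence theorem for compression-based gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beygi, Jalali, Maleki and Mitra showed that gradient descent, projected onto the codebook of a compression code, converges linearly under noisy Gaussian measurements. We give a one-page proof using one Chernoff bound and one union bound. Its only Gaussian integral is $\mathbb E e^{aU^2/2}=(1-a)^{-1/2}$ for a standard normal $U$. The proof needs fewer measurements than the original and gives a smaller distortion term.

The printed theorem has an arithmetic slip in its noise constant. We show that it is true exactly when its parameter satisfies $\epsilon\le 0.7398\ldots$, and we prove it verbatim in that range. For every $\epsilon>0$ we prove it with noise constant 12. The original argument gives 32, and no constant below $16\ln2\approx11.09$ is possible.

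## 1. The theorem and earlier proofs

### Setting

Norms are Euclidean. A code of rate $r$ and distortion $\delta$ for a set $\mathcal Q\subset\mathbb R^n$ has a codebook $\mathcal C$ with $|\mathcal C|\le2^r$, and every point of $\mathcal Q$ is within $\delta$ of $\mathcal C$. Let $P$ map each point of $\mathbb R^n$ to a nearest codeword, with ties broken arbitrarily. Assumption 1 of [1] says that encoding followed by decoding is such a map.

Fix $x\in\mathcal Q$ and put $\tilde x=P(x)$, so that $\|x-\tilde x\|\le\delta$. We observe $y=Ax+z\in\mathbb R^m$, where the entries $A_{ij}\sim N(0,\sigma_a^2)$ and $z_i\sim N(0,\sigma_z^2)$ are all independent. From a fixed $x^0\in\mathbb R^n$, compression-based gradient descent iterates
$$
x^{k+1}=P(S(x^k)),\qquad S(u)=u+\frac1{m\sigma_a^2}A^T(y-Au).
$$
Throughout, $\epsilon>0$ and
$$
\sigma=\sigma_z/\sigma_a,\qquad R=(1+\epsilon)r .
$$

**Printed statement** ([1, Theorem 2]). *If $m\ge80R$, then with probability larger than $1-2\cdot4^{-\epsilon r}$, for all $k\ge0$,*
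$$
\|x^{k+1}-\tilde x\|\le0.9\,\|x^k-\tilde x\|+2\Big(2+\sqrt{n/m}\Big)^2\delta+\sigma\sqrt{cR/m},\tag{1}
$$
*with $c=8$.*

The last step of the noise estimate in [1] equates $\frac{2\sigma}{m}\sqrt{8mR}$ with $\sigma\sqrt{8R/m}$. Its correct value is $\sigma\sqrt{32R/m}$, so that argument supports only $c=32$. It also treats every iterate as a codeword, so it covers $k=0$ only when $x^0\in\mathcal C$.

### Earlier proofs

The proof in [1] splits the error into contraction, distortion and noise terms. It controls them on four events, using four imported results:

1. an inner-product inequality of Jalali and Maleki [2], whose exponent is a two-variable min–max problem that must then be evaluated;
2. the tail bound for the largest singular value of a Gaussian matrix;
3. a distributional identity for Gaussian inner products;
4. chi-square tail bounds, used twice.

I know of no simpler proof of (1) in the literature. The closest analyses of projected gradient descent also estimate contraction and perturbation separately.

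- Oymak, Recht and Soltanolkotabi [3] reduce convergence to a restricted eigenvalue and a noise amplification factor. They bound these by Gaussian widths.
- Golbabaee and Davies [4], and Joundi, Traonmilin and Aujol [5], give deterministic theorems that assume an embedding or restricted isometry property. Noise enters through a full Euclidean norm, which does not give the factor $\sqrt{r/m}$.
- Liu and Han [6, Theorem 3] treat generative priors using a set-restricted eigenvalue condition. They already obtain a distortion term free of $n/m$, with unspecified constants.

## 2. Results

For $t>0$ define
$$
I(t)=\sup_{0\le\lambda<1}\Big\{\lambda t+\tfrac12\ln(1-\lambda^2)\Big\}.
$$
Taking $\lambda=t$ and using $\ln(1-a)\ge-a-a^2$ on $[0,\frac12]$ gives
$$
I(t)\ge\tfrac12t^2(1-t^2)\qquad\text{for }t^2\le\tfrac12.\tag{2}
$$

**Theorem 1.** *For every $t>0$, with probability larger than $1-|\mathcal C|^2e^{-mI(t)}$, for all $k\ge0$,*
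$$
\|x^{k+1}-\tilde x\|\le4t\,\|x^k-x\|+2\delta+2t\sigma.\tag{3}
$$
*In particular, for every $\epsilon>0$ and $m\ge60R$, with probability larger than $1-4^{-\epsilon r}$, for all $k\ge0$,*
$$
\|x^{k+1}-\tilde x\|\le0.9\,\|x^k-\tilde x\|+2.9\,\delta+\sigma\sqrt{12R/m}.\tag{4}
$$

The coefficient of $\delta$ in (1) is at least 8. So Theorem 1 improves on what the argument of [1] gives in sample size, failure probability, distortion term and noise term.

The next two results settle the printed constant $c=8$. Put
$$
t_0=\frac1{\sqrt{40}},\qquad\kappa=80\,I(t_0)=0.98789\ldots,\qquad\epsilon_*=\frac{\kappa-\ln2}{\ln4-\kappa}=0.7398\ldots
$$
A closed form for $I(t_0)$ is given in (8). By definition, $\epsilon\le\epsilon_*$ is equivalent to $2^re^{-\kappa R}\le4^{-\epsilon r}$.

**Theorem 2.** *For every $\epsilon>0$ and $m\ge80R$, with probability larger than $1-4^{-\epsilon r}-2^re^{-\kappa R}$, inequality (4) holds for all $k\ge0$ with 8 in place of 12. Hence the printed statement holds whenever $\epsilon\le\epsilon_*$.*

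**Proposition 3.**

*(a) With any fixed $c<16\ln2$ in (1), the statement is false for all sufficiently large $\epsilon$.*

*(b) With $c=8$, it is false for every $\epsilon>\epsilon_*$.*

### What is new

The simplification is to leave the error unsplit. For a fixed point $u$, each entry of the residual $y-Au$ is a single Gaussian variable that already contains the current error, the distortion and the noise. One scalar estimate therefore controls all three. Items 2–4 above are no longer needed, and a monotonicity observation replaces the min–max problem in item 1.

The nearest-point inequality in Step 3 below is standard and is also the starting point of [1]. Writing a Gaussian product as a difference of squares is classical; related tail bounds appear in [2] and [7]. Comparing the gradient step with the ideal step from $u$ to $x$ is the viewpoint of the restricted approximate invertibility condition; see [8] and its references. Sections 3 and 4 use no result from these papers.

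## 3. Proof of Theorem 1

**Lemma.** *Let $(X_i,Y_i)$, $1\le i\le m$, be independent copies of a centred jointly Gaussian pair $(X,Y)$ with $\mathbb EX^2=1$, $\mathbb EY^2=\tau^2$ and $\mathbb EXY=\rho$, where $\tau\ge0$. If $\nu\ge\tau+|\rho|$ and $t>0$, then*
$$
\Pr\Big(\frac1m\sum_{i=1}^mX_iY_i-\rho>t\nu\Big)\le e^{-mI(t)}.
$$

*Proof.* The case $\tau=0$ is trivial, so let $\tau>0$. The Gaussian variables $\tau X\pm Y$ are uncorrelated, hence independent, and have variances $2\tau(\tau\pm\rho)$. Also $4\tau XY=(\tau X+Y)^2-(\tau X-Y)^2$. So for $0\le\lambda<1$, the variable $\lambda(XY-\rho)/\nu$ has the law of
$$
\frac a2(U^2-1)-\frac b2(V^2-1),\qquad a=\lambda\frac{\tau+\rho}\nu,\quad b=\lambda\frac{\tau-\rho}\nu,
$$
where $U,V$ are independent standard normals and $a,b\in[0,\lambda]$. The functions $(1-a)e^a$ and $(1+b)e^{-b}$ decrease on $[0,1)$. Therefore
$$
\mathbb Ee^{\lambda(XY-\rho)/\nu}=\big[(1-a)e^a\,(1+b)e^{-b}\big]^{-1/2}\le(1-\lambda^2)^{-1/2}.
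$$
By Markov's inequality, the probability in question is at most $e^{-m\lambda t}(1-\lambda^2)^{-m/2}$. Take the infimum over $\lambda$. ∎

*Proof of Theorem 1.* Dividing $A$, $y$ and $z$ by $\sigma_a$, we may assume $\sigma_a=1$ and $\sigma_z=\sigma$. Let $A_i$ be the $i$-th row of $A$.

**Step 1: one point and one direction.** Fix $u\in\mathbb R^n$ and a unit vector $w$. Put
$$
X_i=\langle A_i,w\rangle,\qquad Y_i=(y-Au)_i=\langle A_i,x-u\rangle+z_i .
$$
Then $\rho=\langle w,x-u\rangle$ and $\tau^2=\|u-x\|^2+\sigma^2$, so $\tau+|\rho|\le2\|u-x\|+\sigma$. Since $\langle w,S(u)-x\rangle=\frac1m\sum_iX_iY_i-\rho$, the Lemma shows that
$$
\langle w,S(u)-x\rangle\le2t\|u-x\|+t\sigma\tag{5}
$$
fails with probability at most $e^{-mI(t)}$.

**Step 2: the event.** Require (5) for all $u\in\mathcal C\cup\{x^0\}$ and all unit vectors $w$ pointing from $\tilde x$ to another codeword. These pairs are not random, and there are at most $(|\mathcal C|+1)(|\mathcal C|-1)<|\mathcal C|^2$ of them. So this event has probability larger than $1-|\mathcal C|^2e^{-mI(t)}$.

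**Step 3: projection.** Let $u=x^k$ and $v=x^{k+1}$. If $v=\tilde x$, then (3) is trivial. Otherwise put $w=(v-\tilde x)/\|v-\tilde x\|$. Expanding $\|S(u)-v\|^2\le\|S(u)-\tilde x\|^2$ gives
$$
\|v-\tilde x\|\le2\langle w,S(u)-\tilde x\rangle\le2\langle w,S(u)-x\rangle+2\delta.\tag{6}
$$
On the event of Step 2, inserting (5) gives (3).

**Constants.** Let $m\ge60R$ and take $t^2=3R/m\le1/20$. Then $4t<0.9$ and $2t=\sqrt{12R/m}$. By (2),
$$
mI(t)\ge\tfrac32\cdot\tfrac{19}{20}R>R\ln4,\qquad\text{so}\qquad|\mathcal C|^2e^{-mI(t)}\le4^{r-R}=4^{-\epsilon r}.\tag{7}
$$
Finally, $\|x^k-x\|\le\|x^k-\tilde x\|+\delta$ turns (3) into (4). ∎

## 4. Proof of Theorem 2

The constant improves because the noise part of (5) does not depend on $u$, so it needs a smaller union bound. Keep $\sigma_a=1$, and let $S_0$ be the map $S$ with $z=0$. Then
$$
\langle w,S(u)-x\rangle=\langle w,S_0(u)-x\rangle+\langle w,S(x)-x\rangle .
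$$
Bound the first term by (5) with zero noise and $t=t_1=\sqrt{3R/m}$, for all pairs in Step 2. Bound the second by (5) with $u=x$ and $t=t_2=\sqrt{2R/m}$, for the fewer than $2^r$ directions $w$.

The sum is then at most $2t_1\|u-x\|+t_2\sigma$, and (6) gives (4) with 8 in place of 12. By (7), the failure probability is less than $4^{-\epsilon r}+2^re^{-mI(t_2)}$.

For $0<\theta\le1$, concavity gives $\ln(1-\theta^2\lambda^2)\ge\theta^2\ln(1-\lambda^2)$, and hence $I(\theta t_0)\ge\theta^2I(t_0)$. Since $m\ge80R$, we have $t_2\le t_0$. Thus $mI(t_2)\ge40\,m\,t_2^2\,I(t_0)=\kappa R$. ∎

**Remark.** Replacing $\sigma_a^2$ by $\sigma_a^2/n$ gives the corresponding forms of Corollary 1 of [1]. Suppose next that $x^{k+1}$ is only a codeword within $\xi$ of $P(S(x^k))$. Step 3 applied to $v=P(S(x^k))$ gives the same bounds with $\xi$ added. These are the corresponding forms of Theorem 3 of [1].

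## 5. Proof of Proposition 3

This section shows that the change of constant is forced. The convergence proofs do not depend on it.

Let $r$ be a positive integer, $M=2^r-1$, $n>\max(m,M)$ and $t=\frac12\sqrt{cR/m}$. For $d>2t$, take
$$
\mathcal Q=\mathcal C=\{0,de_1,\dots,de_M\},\qquad x=x^0=0,\qquad\sigma_a=\sigma_z=1,
$$
where the $e_j$ are standard basis vectors. Then $\delta=0$ and $\tilde x=0$, and for $k=0$ inequality (1) reads $\|x^1\|\le2t$.

If one of the first $M$ coordinates of $S(0)=A^Tz/m$ exceeds $d/2$, then $0$ is not a nearest codeword. In that case $\|x^1\|=d$ and (1) fails. As $d\downarrow2t$, the probability of this event tends to
$$
q=\Pr\Big(\max_{j\le M}(A^Tz)_j/m>t\Big).
$$
It therefore suffices to find $r$ and $m\ge80R$ with $q>2\cdot4^{-\epsilon r}$. Write $\bar\Phi$ for the standard normal upper tail. It satisfies $\bar\Phi(h)\le e^{-h^2/2}$ for $h\ge0$, and $\ln\bar\Phi(h)\sim-h^2/2$ as $h\to\infty$.

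**(a)** Take $r=1$. By the central limit theorem for $\sum_iA_{i1}z_i$,
$$
q\to\bar\Phi\Big(\tfrac12\sqrt{c(1+\epsilon)}\Big)\qquad\text{as }m\to\infty.
$$
As $\epsilon\to\infty$, this limit is $e^{-c\epsilon/8+o(\epsilon)}$. It eventually exceeds $2\cdot4^{-\epsilon}$ if $c<16\ln2$.

For a concrete counterexample with two codewords, take $c=8$, $\epsilon=17$ and $m$ large. The limit is $\bar\Phi(6)>9\cdot10^{-10}$, whereas the printed statement allows only $2^{-33}<2\cdot10^{-10}$.

**(b)** Let $s=(1+\sqrt{1.1})/2$, so that $s(s-1)=t_0^2$. The concave function defining $I(t_0)$ is stationary at $\lambda=t_0/s$, where $1-\lambda^2=1/s$. Hence
$$
I(t_0)=s-1-\tfrac12\ln s.\tag{8}
$$
Fix $\epsilon>\epsilon_*$ and $c=8$. Take $m=\lceil80R\rceil$, so that $t\le t_0$, and let $r\to\infty$. Cramér's theorem [9, Theorem 2.2.3], applied to the variables $z_i^2$, gives
$$
\Pr(\|z\|^2\ge sm)=e^{-m(s-1-\ln s)/2+o(m)}.
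$$
Given $z$, the coordinates of $A^Tz/m$ are independent $N(0,\|z\|^2/m^2)$ variables. When $\|z\|^2\ge sm$, each exceeds $t$ with conditional probability at least
$$
\beta=\bar\Phi\big(t_0\sqrt{m/s}\big)=e^{-m(s-1)/2+o(m)}.
$$
Since $\beta\le e^{-r/s}$ and $1/s>\ln2$, we have $M\beta\to0$, and so $1-(1-\beta)^M\sim M\beta$. By (8),
$$
q\ge\Pr(\|z\|^2\ge sm)\,\big(1-(1-\beta)^M\big)=2^re^{-mI(t_0)+o(r)}=2^re^{-\kappa R+o(r)}.
$$
Because $\epsilon>\epsilon_*$, this exceeds $2\cdot4^{-\epsilon r}$ for all large $r$. ∎
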